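\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainA}{Theorem A}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
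\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title[Weakly Noetherian Lie algebras]{A short proof of Mathieu's structure theorem\\ for weakly Noetherian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B65, 17B05, 17B01}
\keywords{Infinite dimensional Lie algebras, characteristic ideals, alternating polynomials, Sierra-Walton conjecture}

\begin{abstract}
A Lie algebra over a field of characteristic zero is weakly Noetherian if each of its subalgebras has a finite dimensional abelianization. Mathieu's Theorem A describes these Lie algebras by means of a transfinite series of perfect ideals.

We give a short proof of the full theorem. The new ingredient is one finiteness statement, which comes from Cramer's rule. Together with Taylor's formula, it replaces the finiteness theorem for centroids, the Formanek-Razmyslov central identities, the theory of affine Lie algebras and the specialization argument of the original proof.
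\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{General introduction}
Fix a field $K$ of characteristic zero. In \cite{Mathieu}, Mathieu found a class of infinite dimensional Lie algebras over $K$ which has a general structure theory. He calls a Lie algebra $\fG$ {\it weakly Noetherian} if
$$\dim \fa/[\fa,\fa]<\infty\quad\text{for every subalgebra }\fa\subset\fG,$$
and {\it Noetherian} if, moreover, its characteristic ideals satisfy the ascending chain condition. His basic examples are the {\it Krichever-Novikov algebras} $\Vect_X=\Der K[X]$, where $X$ is a smooth affine curve.

Let $\rad\fG$ be the intersection of the ideals $\fm$ such that $\fG/\fm$ is simple, and let $\rad^f\fG$ be the intersection of those which have finite codimension. An empty intersection is $\fG$ itself. Let $\fG_{(0)}$ be the largest perfect ideal of $\rad^f\fG$, that is, the sum of all its perfect ideals. For an ordinal $\alpha>0$, put
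$$\fr_\alpha=\bigcap_{\beta<\alpha}\rad\fG_{(\beta)},
\qquad \fG_{(\alpha)}=[\fr_\alpha,\fr_\alpha].$$
The sequence $\fG_{(\alpha)}$ decreases and $\fr_{\alpha+1}=\rad\fG_{(\alpha)}$, so this is the series defined in \cite[Section 8]{Mathieu}. Our aim is to give a short proof of the main result of that paper, in its refined form.

\begin{mainA}[Mathieu]
Let $\fG$ be weakly Noetherian and let $\alpha$ be an ordinal.
\begin{enumerate}
\item[(a)] $\fG_{(\alpha)}$ is an ideal of $\fG$, and it is perfect.
\item[(b)] The kernel of $\fG_{(\alpha)}/\fG_{(\alpha+1)}\to\fG_{(\alpha)}/\rad\fG_{(\alpha)}$ has finite dimension, and it is the center of $\fG_{(\alpha)}/\fG_{(\alpha+1)}$.
\item[(c)] For each integer $d$, only finitely many simple quotients of $\fG/\fG_{(0)}$ have dimension $d$ over their centroid. If $\fG/\rad^f\fG$ has infinite dimension, it satisfies no nonzero polynomial identity.
\item[(d)] $\fG_{(\alpha)}$ has no simple quotient of finite dimension.
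\item[(e)] If $\alpha\geq1$, then $\fG_{(\alpha)}$ does not map onto a Krichever-Novikov algebra.
\item[(f)] If $\fG$ is Noetherian, then $\fG_{(\beta)}=0$ for all large enough ordinals $\beta$.
\end{enumerate}
\end{mainA}

When $\fG$ is perfect and has no simple quotient of finite dimension, we have $\fG_{(0)}=\fG$. This gives the simplified version stated in the introduction of \cite{Mathieu}.

\subsection{Relation with the Sierra-Walton conjecture}
The conjecture predicts that the enveloping algebra $U(\fG)$ is never Noetherian when $\dim\fG=\infty$. Sierra and Walton \cite{SW} proved it for the Witt algebra; see \cite{BI} for recent results and further references. Using Theorem A, Mathieu reduces the conjecture to three classes of just-infinite Lie algebras. He also combines Theorem A with the theory of simple graded Lie algebras to obtain a classification, his Theorem B, which settles the conjecture for perfect $\Z^n$-graded Lie algebras. We do not revisit these applications.

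\subsection{The ideas of the proof}
The difficulty of Theorem A lies in two properties of a weakly Noetherian Lie algebra $\fG$, both due to Mathieu:
\begin{enumerate}
\item[(i)] $\fG$ has finitely many simple quotients of a given finite dimension over their centroid (Theorem \ref{finite});
\item[(ii)] the kernel of each simple quotient of $\fG$ is stable under all derivations (Theorem \ref{char}).
\end{enumerate}

As far as we know, the only earlier proofs are the original ones, which occupy Sections 5--7 of \cite{Mathieu}. For (i), Mathieu shows that every weakly Noetherian Lie algebra has a finite dimensional centroid, and he constructs elements of a centroid from the central polynomials of Formanek \cite{Formanek} and Razmyslov \cite{Raz1}. For (ii), he identifies a completion of a counterexample with a current algebra $\fs[[t]]$, using Levi's theorem and a coordinatization of affine Lie algebras in the manner of Tits. He then specializes at the closed points of an affine variety to contradict (i).

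We deduce (i) and (ii), independently of each other, from Proposition \ref{key}. It rests on the following observation:

\smallskip
{\it On a Lie algebra $\fh$ of dimension $d$, an alternating $d$-linear map $\fh^d\to\fh$ takes its values in a line, and a line is an abelian subalgebra.}
\smallskip

\noindent If the map is nonzero, Cramer's rule recovers the coordinates of any vector from these values. If the map is built from brackets with elements of $\fG$, weak Noetherianity bounds the $K$-span of its values on $\fG$, however large the ground field of $\fh$ may be. Hence it bounds the image of $\fG$ in $\fh$. For (i), we apply this to all the simple quotients at once. For (ii), we apply it to the Taylor expansion $\fG\to\fs((t))$ along a derivation.

The use of alternating polynomials together with the density theorem is borrowed from the theory of Capelli identities, in particular from Razmyslov's rank theorem \cite{Raz2}. The Taylor homomorphism is a standard tool of differential algebra, see e.g.\ \cite{Seidenberg}. Once (i) and (ii) are known, our deduction of Assertions (a)--(e) is a condensed form of Mathieu's. For Assertion (f) we give a direct argument, which avoids his finite closures of ideals.

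No result of \cite{Mathieu} is assumed. We use the textbook facts collected in Theorem \ref{classical}. For Assertion (e) we also use, as Mathieu does, Grabowski's theorem on vector fields, of which the appendix contains a proof.

\subsection{Organization of the paper}
Section \ref{Def} fixes the conventions. Proposition \ref{key} is proved in Section \ref{Cramer}. Properties (i) and (ii) follow in Sections \ref{Quot} and \ref{Char}, and Theorem A in Section \ref{ProofA}.

\section{Main Definitions and Notations}\label{Def}

\subsection{Conventions}
Lie algebras, linear maps and dimensions are over $K$ unless another field is named. Simple Lie algebras are nonabelian. Thus $\fG/\fm$ is simple exactly when $\fm$ is a maximal ideal of codimension $>1$. Simple quotients are counted by their kernels. An ideal is {\it characteristic} if it is stable under all derivations, and $\Out(\fG)=\Der\fG/\ad\fG$. We write
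$$[x_1,\dots,x_n]=\ad(x_1)\cdots\ad(x_{n-1})(x_n).$$
The following remarks are immediate from the definitions, and we use them freely.
\begin{enumerate}
\item[(a)] Weak Noetherianity passes to subalgebras and quotients. It forces abelian subalgebras to be finite dimensional.
\item[(b)] A perfect ideal $\fa$ is characteristic, since $\partial[\fa,\fa]\subset[\partial\fa,\fa]\subset\fa$ for any derivation $\partial$.
\item[(c)] If $\fa$ is an ideal (resp.\ a characteristic ideal) of $\fG$, then so is each characteristic ideal of $\fa$.
\item[(d)] A simple Lie algebra is centerless and perfect. In particular it contains a nonzero bracket $[u_1,\dots,u_n]$ of each length $n$.
\end{enumerate}

\subsection{Classical results}
The {\it centroid} of a Lie algebra $\fs$ is the algebra $\End_{U(\fs)}(\fs)$ of endomorphisms of the adjoint module. For the next statement, see \cite[Chapters III, IV and X]{Jac1}. Assertion (b) is the density theorem \cite[Chapter II]{Jac2} for the simple module $\fs$.

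\begin{theorem}\label{classical}
Let $\fs$ be a simple Lie algebra with centroid $L$.
\begin{enumerate}
\item[(a)] $L$ is a field, $\fs$ is a Lie algebra over $L$, and $\fs\otimes_L\overline L$ is simple over the algebraic closure $\overline L$.
\item[(b)] If $\dim_L\fs<\infty$, then $U(\fs)\to\End_L(\fs)$ is onto.
\item[(c)] If $\dim\fs<\infty$, then $\Out(\fs)=0$.
\item[(d)] If $248<\dim_L\fs<\infty$, then $\fs\otimes_L\overline L$ has type $A_r$, $B_r$, $C_r$ or $D_r$ for some $r$, hence it contains $\fsl_r(\overline L)$.
\end{enumerate}
Furthermore, a finite dimensional Lie algebra has finitely many simple quotients, namely the simple factors of its quotient by the solvable radical.
\end{theorem}

\begin{theorem}[Grabowski \cite{Grab1,Grab2}; see also \cite{Skryabin} and the appendix]\label{Grabowski}
If $X$ is an irreducible smooth affine curve over $K$, then $\Vect_X$ is simple and $\Out(\Vect_X)=0$.
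\end{theorem}

\section{Cramer's rule in weakly Noetherian Lie algebras}\label{Cramer}

A {\it $d$-model} of $\fG$ is a homomorphism of Lie $K$-algebras $\phi:\fG\to\fh$, where $\fh$ is a Lie algebra of dimension $d$ over some field $F\supset K$. The field $F$ may depend on $\phi$ and may have infinite degree over $K$. We do not ask $\phi$ to be injective or surjective.

\begin{prop}\label{key}
Let $\fG$ be weakly Noetherian, and let $\pi:\fG\to\fs$ be a simple quotient of finite dimension $d$ over its centroid $L$.

There exist an element $w\in\fG$ and an ideal $\fn$ of finite codimension in $\fG$ such that
\begin{enumerate}
\item[(a)] $\pi(w)\neq0$, and
\item[(b)] every $d$-model $\phi$ with $\phi(w)\neq0$ vanishes on $\fn$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it First step: the element $w$.}
Choose $e_1,\dots,e_d\in\fG$ which lift an $L$-basis of $\fs$, and $u_1,\dots,u_d\in\fs$ with $[u_1,\dots,u_d]\neq0$. Let $U(\fG)$ act on $\fG$ by the adjoint action. By Theorem \ref{classical}(b), there are $T_1,\dots,T_d\in U(\fG)$ such that $\pi(T_ie_j)=\delta_{ij}u_i$. Define $f:\fG^d\to\fG$ by
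\begin{equation}\label{alt}
f(x_1,\dots,x_d)=\sum_{\sigma\in S_d}\sgn(\sigma)\,
[T_1x_{\sigma(1)},\dots,T_dx_{\sigma(d)}],
\end{equation}
and put
$$w=f(e_1,\dots,e_d),\qquad
f_i(x)=f(e_1,\dots,e_{i-1},x,e_{i+1},\dots,e_d).$$
Only the identity permutation contributes to $\pi(w)$. Hence $\pi(w)=[u_1,\dots,u_d]\neq0$, which is Assertion (a).

\medskip\noindent
{\it Second step: Cramer's rule.}
Let $\phi:\fG\to\fh$ be a $d$-model over a field $F$, with $\phi(w)\neq0$. Through $\ad\circ\,\phi$, the algebra $U(\fG)$ acts on $\fh$ by $F$-linear maps, and $\phi$ is a morphism of $U(\fG)$-modules. So Formula \eqref{alt} also defines an alternating $F$-multilinear map $f_\fh:\fh^d\to\fh$, and
$$\phi(f(x_1,\dots,x_d))=f_\fh(\phi(x_1),\dots,\phi(x_d)).$$
As $\phi(w)\neq0$, the vectors $\phi(e_1),\dots,\phi(e_d)$ are linearly independent over $F$. They are therefore a basis of $\fh$. For $x\in\fG$, write $\phi(x)=\sum_i c_i\,\phi(e_i)$ with $c_i\in F$. Since $f_\fh$ is alternating,
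\begin{equation}\label{cramer}
\phi(f_i(x))=c_i\,\phi(w)\qquad(1\leq i\leq d).
\end{equation}

\medskip\noindent
{\it Third step: the ideal $\fn$.}
Let $\fn$ be the intersection of the kernels of all $d$-models $\phi$ with $\phi(w)\neq0$. Assertion (b) holds by definition, and it remains to bound the codimension of $\fn$.

Let $V\subset\fG/\fn$ be the $K$-span of the classes of the $f_i(x)$, for $x\in\fG$ and $1\leq i\leq d$. By \eqref{cramer}, each of these models kills every bracket $[f_i(x),f_j(y)]$. Thus $V$ is an abelian subalgebra of $\fG/\fn$, and so $\dim V<\infty$. Consider the linear map
$$\fG\to V^d,\qquad x\mapsto(f_1(x)+\fn,\dots,f_d(x)+\fn).$$
If $x$ is in its kernel, then \eqref{cramer} shows that $\phi(x)=0$ for each of these models, that is, $x\in\fn$. Hence $\dim\fG/\fn\leq d\dim V<\infty$.
\end{proof}

\section{Finite dimensional simple quotients}\label{Quot}

\subsection{Quotients of a given dimension}

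\begin{theorem}\label{finite}
Let $\fG$ be weakly Noetherian and let $d$ be an integer. The set $\cM$ of ideals $\fm$ such that $\fG/\fm$ is simple of dimension $d$ over its centroid is finite.
\end{theorem}

\begin{proof}
Fix $\fm\in\cM$, and let $w$ and $\fn$ be given by Proposition \ref{key} for $\fG\to\fG/\fm$. For every $\fm'\in\cM$, the projection $\fG\to\fG/\fm'$ is a $d$-model, so $\fm'$ contains $w$ or $\fn$. Since $\fG/\fn$ has finitely many simple quotients, $w$ belongs to all but finitely many members of $\cM$.

Let $\fm_1,\dots,\fm_r$ be the exceptions other than $\fm$. Each $\fm_k$ maps onto the centerless Lie algebra $\fG/\fm$. So we can choose successively $a_k\in\fm_k$ such that $[a_k,\dots,a_1,w]\notin\fm$. The element
$$w_\fm=[a_r,\dots,a_1,w]$$
lies outside $\fm$ and inside every other member of $\cM$.

It follows that the elements $w_\fm$, for $\fm\in\cM$, are linearly independent and commute with each other modulo $\bigcap_{\fm\in\cM}\fm$. By weak Noetherianity, $\cM$ is finite.
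\end{proof}

\subsection{Polynomial identities}

\begin{cor}\label{noPI}
Let $\fG$ be weakly Noetherian. If $\fG/\rad^f\fG$ has infinite dimension, it satisfies no nonzero polynomial identity.
\end{cor}

\begin{proof}
Otherwise, by linearization, it satisfies a nonzero multilinear identity $P(x_1,\dots,x_n)$. In the free associative algebra, write
$$P=\sum_{\sigma\in S_n}c_\sigma\,x_{\sigma(1)}\cdots x_{\sigma(n)},$$
with the variables numbered so that $c_{\mathrm{id}}\neq0$. On matrix units we get
$$P(E_{12},E_{23},\dots,E_{n,n+1})=c_{\mathrm{id}}E_{1,n+1}\neq0,$$
so $P$ is not an identity of $\fsl_{n+1}$.

The Lie algebra $\fG/\rad^f\fG$ embeds in the product of its finite dimensional simple quotients $\fs$, so there are infinitely many of them. By Theorem \ref{finite}, their dimensions over their centroids $L$ are unbounded. By Theorem \ref{classical}(d), one of the Lie algebras $\fs\otimes_L\overline L$ contains $\fsl_{n+1}$. But it satisfies $P$ by multilinearity, a contradiction.
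\end{proof}

\section{Characteristic ideals}\label{Char}

\begin{theorem}\label{char}
Let $\fG$ be weakly Noetherian. The kernel $\fm$ of any simple quotient $\pi:\fG\to\fs$ is a characteristic ideal.
\end{theorem}

\begin{proof}
Suppose that $\partial\fm\not\subset\fm$ for some derivation $\partial$. For $x\in\fG$ and $y\in\fm$, we have
$$\pi\partial[x,y]=[\pi x,\pi\partial y].$$
Hence the nonzero subspace $\pi\partial\fm$ is an ideal of $\fs$, so $\pi\partial\fm=\fs$. The same formula shows that $\pi\partial$ kills $[\fm,\fm]$. Therefore $\dim\fs\leq\dim\fm/[\fm,\fm]<\infty$.

Let $L$ be the centroid of $\fs$ and let $d=\dim_L\fs$. The Lie algebra $\fs((t))$ of formal Laurent series has dimension $d$ over the field $L((t))$. By the Leibniz rule,
$$\tau:\fG\to\fs((t)),\qquad
\tau(x)=\sum_{k\geq0}\pi(\partial^kx)\,\frac{t^k}{k!}$$
is a homomorphism, so it is a $d$-model. Let $w$ be the element attached to $\pi$ by Proposition \ref{key}. The constant term of $\tau(w)$ is $\pi(w)\neq0$, so the proposition gives
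$$\dim\tau(\fG)<\infty.$$

On the other hand, let $n\geq1$. Choose $u_1,\dots,u_n\in\fs$ with $[u_1,\dots,u_n]\neq0$, and $y_i\in\fm$ with $\pi\partial y_i=u_i$. Then $\tau(y_i)=u_it+O(t^2)$, whence
$$\tau([y_1,\dots,y_n])=[u_1,\dots,u_n]\,t^n+O(t^{n+1}).$$
Thus $\tau(\fG)$ contains a series of valuation $n$ for every $n\geq1$. These series are linearly independent, a contradiction.
\end{proof}

\section{Proof of Theorem A}\label{ProofA}

\subsection{Two lemmas on ideals}

\begin{lemma}\label{extend}
Let $\fG$ be weakly Noetherian, let $\fa$ be an ideal, and let $\fs$ be a simple quotient of $\fa$ with $\Out(\fs)=0$.

Then $\fa\not\subset\rad\fG$. If moreover $\dim\fs<\infty$, then $\fa\not\subset\rad^f\fG$.
\end{lemma}

\begin{proof}
By Theorem \ref{char}, the kernel of $\fa\to\fs$ is characteristic in $\fa$, so $\fG$ acts on $\fs$ by derivations. The resulting homomorphism $\fG\to\Der\fs=\ad\fs\simeq\fs$ extends the projection $\fa\to\fs$. It is therefore a simple quotient of $\fG$ whose kernel does not contain $\fa$.
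\end{proof}

\begin{lemma}\label{perfect}
Let $\fH$ be a perfect weakly Noetherian Lie algebra without simple quotients of finite dimension, and let $\fa$ be an ideal.

Then $\fb=[\fa,\fa]$ is perfect, and $[\fH,\fa]=\fb$.
\end{lemma}

\begin{proof}
A nonzero finite dimensional quotient of $\fH$ would be perfect, so it would have a simple quotient. Hence there is none, and $\fH$ acts trivially on every finite dimensional module. The module $\fa/[\fb,\fb]$ is finite dimensional, because $\fa/\fb$ and $\fb/[\fb,\fb]$ are. Therefore
$$[\fH,\fa]\subset[\fb,\fb]\subset\fb\subset[\fH,\fa],$$
and these inclusions are equalities.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem A]
Assertion (c) follows from Theorem \ref{finite} and Corollary \ref{noPI}.

\medskip\noindent
{\it First step: Assertions (a), (b) and (d).}
Being a perfect ideal of $\rad^f\fG$, the subalgebra $\fG_{(0)}$ is an ideal of $\fG$. By Theorem \ref{char}, $\rad\fa$ is an ideal of $\fG$ whenever $\fa$ is. By transfinite induction, all $\fr_\alpha$ and all $\fG_{(\alpha)}$ are ideals of $\fG$.

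Since $\fG_{(\alpha)}\subset\rad^f\fG$, Lemma \ref{extend} and Theorem \ref{classical}(c) give Assertion (d). In particular, Lemma \ref{perfect} applies to $\fH=\fG_{(0)}$, which is perfect by definition. Taking $\fa=\fr_\alpha$ for $\alpha\geq1$, we obtain Assertion (a).

Lemma \ref{perfect} now applies to $\fH=\fG_{(\alpha)}$ and $\fa=\rad\fG_{(\alpha)}$. It shows that the finite dimensional ideal
$$\fa/[\fa,\fa]=\rad\fG_{(\alpha)}/\fG_{(\alpha+1)}$$
is central in $\fG_{(\alpha)}/\fG_{(\alpha+1)}$. It is the whole center, because a central element vanishes in every simple quotient. This proves Assertion (b).

\medskip\noindent
{\it Second step: Assertion (e).}
Suppose that $\alpha\geq1$ and that $\fG_{(\alpha)}$ maps onto $\Vect_X$. Restricting to a connected component, we may take $X$ irreducible. By Theorem \ref{Grabowski}, we can apply Lemma \ref{extend} to the ideal $\fG_{(\alpha)}$ of $\fG_{(0)}$. We get $\fG_{(\alpha)}\not\subset\rad\fG_{(0)}$, contrary to the definition of the series.

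\medskip\noindent
{\it Third step: Assertion (f).}
For cardinality reasons, $\fG_{(\beta+1)}=\fG_{(\beta)}$ for some $\beta$. Then $\fH=\fG_{(\beta)}$ equals its own radical, so it has no simple quotient. It suffices to show that $\fH=0$ when $\fG$ is Noetherian.

Assume that $\fH\neq0$. As $\fH$ is a perfect ideal of $\fG$, the perfect ideals of $\fH$ are characteristic in $\fG$. By the chain condition, the set of perfect ideals of $\fH$ other than $\fH$, which contains $0$, has a maximal element $\fq$. Put
$$\fz=\{x\in\fH\mid[\fH,x]\subset\fq\}.$$
This ideal contains $\fq$, and it is proper because $\fH$ is perfect. Let $\fa\supset\fz$ be any proper ideal of $\fH$. By Lemma \ref{perfect}, the ideal $[\fH,\fa]$ is perfect, and
$$\fq=[\fq,\fq]\subset[\fH,\fa]\subset\fa\neq\fH.$$
By maximality $[\fH,\fa]=\fq$, which forces $\fa=\fz$. So the nonzero perfect Lie algebra $\fH/\fz$ is simple, a contradiction.
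\end{proof}

\appendix
\section{Grabowski's theorem}

Theorem \ref{Grabowski} is known, and it is quoted without proof in \cite{Mathieu}. For the reader's convenience we verify it over an arbitrary field of characteristic zero. The Wronskian formula used below is familiar from the study of the identities of vector fields on the line, see \cite{Raz2}.

Put $A=K[X]$ and $W=\Der A$. We use two standard consequences of smoothness. First, $W$ is an invertible $A$-module; hence $\End_A(W)=A$, and $x(a)y=y(a)x$ for $x,y\in W$ and $a\in A$. Second, $0$ and $A$ are the only $W$-stable ideals of $A$, because at any closed point a suitable vector field lowers each positive order of vanishing by one.

\begin{proof}[Proof of Theorem \ref{Grabowski}]
Fix $0\neq\delta\in W$ and write $a'=\delta(a)$. Each element of $W$ has the form $a\delta$, with $a$ in the fraction field of $A$. For three elements $x_i=a_i\delta$ of $W$, indexed by $i\in\Z/3\Z$, consider the operator
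$$\theta=\sum_i\ad(x_i)\ad([x_{i+1},x_{i+2}]).$$
With $p_i=a_{i+1}a_{i+2}'-a_{i+1}'a_{i+2}$, we have
$$\theta(u\delta)=\sum_i\big(a_ip_i\,u''-a_i'p_i\,u'+(a_i'p_i'-a_ip_i'')\,u\big)\,\delta.$$
Now $\sum a_ip_i=\sum a_i'p_i=0$, while $\Delta=\sum a_i''p_i$ is the Wronskian of the $a_i$. Differentiation gives successively $\sum a_ip_i'=0$, $\sum a_i'p_i'=-\Delta$ and $\sum a_ip_i''=\Delta$. So $\theta$ is the multiplication by $-2\Delta$, and the $K$-span $S$ of all the operators $\theta$ lies in $\End_A(W)=A$.

For any derivation $D$ of $W$, the relation $[D,\ad x]=\ad(Dx)$ gives $[D,S]\subset S$. Since $[\ad x,b]=x(b)$ for $b\in A$, the span $J$ of the $x(b)$, for $x\in W$ and $b\in S$, is contained in $S$. It follows that $J$ is a $W$-stable ideal of $A$. Choose $a\in A$ with $a'\neq0$. The Wronskians of $(1,a,a^2)$ and $(1,a,a^3)$ are $2(a')^3$ and $6a(a')^3$, and $\delta$ cannot kill both. Hence $J\neq0$, and $S=J=A$.

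Consequently a nonzero ideal $I$ of $W$ is an $A$-submodule. The ideal $\{b\in A\mid bW\subset I\}$ is nonzero, as $W$ is invertible. It is $W$-stable, because $x(b)y=[x,by]-b[x,y]$. So $I=W$. Since $[\delta,a\delta]\neq0$, the Lie algebra $W$ is simple.

Finally, let $D$ be a derivation of $W$. As $[D,A]\subset A$, the map $\xi:b\mapsto[D,b]$ is a derivation of $A$. Then $D-\ad\xi$ commutes with $A$, so it is the multiplication by some $c\in A$. Being a derivation, it satisfies
$$c[x,y]=[cx,y]+[x,cy]=2c[x,y]-y(c)x+x(c)y=2c[x,y]$$
for all $x,y\in W$. Hence $c=0$ and $D=\ad\xi$.
\end{proof}

\end{document}
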